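\documentclass{amsart}
\usepackage{amssymb}
\usepackage[inline]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}

\newenvironment{subproof}[1][\proofname]{\begin{proof}[#1]}{\end{proof}}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\val}{val}
\def\s{\subseteq}
\def\br{\blacktriangleright}
\newcommand{\B}{\mathbb B}

\begin{document}

\title{The number of cofinal types below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

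\begin{abstract}
We show that for every integer $n\ge2$ there are $2^{\aleph_n}$ pairwise Tukey-incomparable directed sets of cardinality $\aleph_n$, unless $\aleph_n$ is a Mahlo cardinal in $L$.
Nothing is assumed about cardinal arithmetic.
Consequently, no analogue for $\aleph_2$ of Todor\v{c}evi\'{c}'s finite classification of the directed sets of size $\aleph_1$ can be obtained without large cardinals.
More precisely, the power set of $\omega_n$ embeds into the Tukey order on directed sets of size $\aleph_n$ if either $\mathfrak b\le\aleph_n$ or $E^{\omega_n}_\omega$ has a non-reflecting stationary subset.
\end{abstract}
\maketitle

\section{Introduction}
Tukey \cite{Tuk40} introduced the order $\le_T$ in order to compare the directed sets that index convergent nets.
He singled out five cofinal types of size at most $\aleph_1$, namely $1$, $\omega$, $\omega_1$, $\omega\times\omega_1$ and $[\omega_1]^{<\omega}$, and Isbell \cite{Isb65,Isb72} found further ones under CH.
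Todor\v{c}evi\'{c} \cite{Tod85} then proved that consistently, for instance under PFA, Tukey's list is complete.
In the same paper he used the countable closed subsets of stationary sets to obtain, for each regular uncountable $\kappa$, a family of $2^\kappa$ cofinal types of size $\kappa^{\aleph_0}$; see \cite{GM18} for a closer study of the case $\kappa=\omega_1$.
So if $2^{\aleph_0}\le\aleph_n$, then the class $\mathcal D_{\aleph_n}$ of cofinal types of size at most $\aleph_n$ is as large as it can be.

Kuzeljevi\'{c} and Todor\v{c}evi\'{c} \cite{KT23} took up the class $\mathcal D_{\aleph_2}$ and exhibited fourteen types in it in ZFC.
Shalev \cite{Sha23} explained the numbers five and fourteen: the finite products of directed sets of the forms $\omega_k$ and $[\omega_k]^{<\omega_m}$, with $k\le n$, make up a copy of the lattice of Dyck $(n+2)$-paths inside $\mathcal D_{\aleph_n}$.
Both papers construct additional types, lying between these simple ones, from instances of GCH, guessing principles, or $\mathfrak b=\aleph_1$.

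This leaves open the question behind that line of work: can the classification at $\aleph_1$ be repeated at $\aleph_2$, in a model with a large continuum?
We are not aware of any construction of infinitely many types of size $\aleph_2$ which is compatible with Martin's axiom and $2^{\aleph_0}>\aleph_2$.
Our main result is that, in the absence of large cardinals, classification fails in the strongest possible way, whatever the value of the continuum.

\begin{thma}
Let $2\le n<\omega$. If $|\mathcal D_{\aleph_n}|<2^{\aleph_n}$, then $\mathfrak b>\aleph_n$ and every stationary subset of $E^{\omega_n}_\omega$ reflects at an ordinal of cofinality $\omega_1$.
In particular, $|\mathcal D_{\aleph_n}|=2^{\aleph_n}$ unless $\omega_n$ is a Mahlo cardinal in $L$.
\end{thma}

Thus the assertion that $\mathcal D_{\aleph_2}$ is finite, or merely that it has fewer than $2^{\aleph_2}$ elements, has at least the consistency strength of a Mahlo cardinal.
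We do not know whether this assertion is consistent relative to large cardinals; see Section~\ref{sec:remarks}.

All of the types needed for Theorem~A can be found in the topmost interval of Shalev's lattice.

\begin{thmb}
Let $1\le n<\omega$, and assume one of the following:
\begin{enumerate}
\item $\mathfrak b\le\aleph_n$;
\item $n\ge2$, and some stationary subset of $E^{\omega_n}_\omega$ reflects at no ordinal of cofinality $\omega_1$.
\end{enumerate}
Then there are directed sets $\langle G_a\mid a\s\omega_n\rangle$ of cardinality $\aleph_n$ such that
$$[\omega_{n-1}]^{<\omega}\times[\omega_n]^{\le\omega}<_T G_a<_T[\omega_n]^{<\omega}$$
for every $a$, and such that $G_a\le_T G_b$ if and only if $a\s b$.
\end{thmb}

For $n=2$, one directed set in this interval was obtained in \cite[Theorem~1.2]{KT23} from GCH together with Hypothesis~(2).
Shalev \cite[\S5.3--5.4]{Sha23} dispensed with Hypothesis~(2), and built large antichains, while retaining instances of GCH.
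Theorem~B dispenses with the cardinal arithmetic instead.
Hypothesis~(2) is preserved by ccc forcing, so the theorem applies to the usual models of Martin's axiom with a large continuum built over $L$.
For $n=1$, the hypothesis $\mathfrak b=\aleph_1$ was known to give a sixth type, by the work of Todor\v{c}evi\'{c} \cite{Tod89} (see \cite{RT14} and \cite[\S5.2]{Sha23}). Theorem~B shows that it gives $2^{\aleph_1}$ types.

Our directed sets are ideals of countable subsets of a stationary set.
As in \cite{Tod85}, they are told apart by pressing down.
For this to work, every large family of members of the ideal must have an infinite subfamily, in a prescribed position, whose union is again in the ideal.
If $2^{\aleph_0}\le\aleph_n$, one may put all admissible unions into the ideal, but in general we can afford only $\aleph_n$ of them.
We therefore name the members of the ideal by ordinals, so that the part of a member above a given point is named by an interval of ordinals.
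The task becomes that of catching infinitely many out of $\aleph_n$ given intervals, using a small stock of thin families of intervals.
When $\mathfrak b\le\aleph_n$, an unbounded family of functions achieves this.
When $\mathfrak b>\aleph_n$, the catching is done by uncountable thin families coming from the non-reflecting set, and dominating functions keep the number of their initial segments under control.

\subsection{Organization of this paper}
In Section~\ref{sec:thin} we introduce thin families of intervals and the notion of a catching ideal.

In Section~\ref{sec:embedding} we turn a catching ideal into a copy of $\mathcal P(\omega_n)$ in the Tukey order.
Theorems~A and~B are derived there, with the help of the two sections that follow.

In Section~\ref{sec:small} we construct a catching ideal when $\mathfrak b\le\aleph_n$.

In Section~\ref{sec:large} we construct one from a non-reflecting stationary set when $\mathfrak b>\aleph_n$.

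Section~\ref{sec:remarks} discusses what remains open.

\subsection{Notation}
For regular cardinals $\theta<\kappa$, we let $E^\kappa_\theta:=\{\beta<\kappa\mid\cf(\beta)=\theta\}$, and we write $\acc(\kappa)$ for the set of nonzero limit ordinals below $\kappa$.
A set of ordinals $S$ \emph{reflects} at an ordinal $\beta$ of uncountable cofinality if $S\cap\beta$ is stationary in $\beta$.
For $f,g\in{}^\omega\omega$, we write $f\le g$ if $f(l)\le g(l)$ for all $l$, and $f\le^*g$ if this holds for all but finitely many $l$.
The least size of a $\le^*$-unbounded subset of ${}^\omega\omega$ is denoted by $\mathfrak b$.
An \emph{ideal} is a nonempty family of sets which is closed under subsets and finite unions. Families of sets are always ordered by inclusion.

\subsection{Preliminaries}
A map $f:D\rightarrow E$ between directed sets is a \emph{Tukey function} if it sends unbounded sets to unbounded sets, and $D\le_T E$ means that there is such a map.
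The relations $<_T$ and $\equiv_T$ are derived from $\le_T$ in the usual way, and a \emph{cofinal type} is an $\equiv_T$-class.
The least size of a cofinal subset of $D$ is $\cf(D)$, and $\mathcal D_\kappa$ is the collection of the cofinal types of those $D$ with $\cf(D)\le\kappa$.
A directed set is \emph{$\sigma$-directed} if all of its countable subsets are bounded.
Products are ordered coordinatewise.

We shall use the following known results.

\begin{fact}[\cite{Tuk40,Tod85}]\label{fact:tukey}
A directed set is Tukey equivalent to each of its cofinal subsets.
The product of finitely many directed sets is their least upper bound in the Tukey order.
If $\kappa$ is infinite and $\cf(D)\le\kappa$, then $D\le_T[\kappa]^{<\omega}$.
\end{fact}

In particular $|\mathcal D_\kappa|\le2^\kappa$, since there are only $2^\kappa$ binary relations on subsets of $\kappa$.

\begin{fact}[see {\cite[Fact~2.2]{Sha23}}]\label{fact:cover}
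If $k\le m<\omega$ and $|X|\le\aleph_m$, then $[X]^{\le\aleph_k}$ has a cofinal subfamily of size at most $\aleph_m$.
\end{fact}

\begin{fact}[see \cite{Bla10}]\label{fact:b}
The cardinal $\mathfrak b$ is regular and uncountable, and there is a $\le^*$-increasing and $\le^*$-unbounded sequence of length $\mathfrak b$ consisting of increasing functions.
\end{fact}

\begin{fact}[Jensen, \cite{Jen72}]\label{fact:jensen}
If $\lambda$ is a regular uncountable cardinal and $\lambda^+$ is not Mahlo in $L$, then $\square_\lambda$ holds.
\end{fact}

Recall that $\square_\lambda$ yields a stationary $S\s E^{\lambda^+}_\omega$ which reflects nowhere.
Indeed, if $\langle C_\beta\mid\beta\in\acc(\lambda^+)\rangle$ is a $\square_\lambda$-sequence and $\delta\mapsto\otp(C_\delta)$ is constant on $S$, then each $C_\beta$ has at most one limit point in $S\cap\beta$.

\section{Thin families of intervals}\label{sec:thin}

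From now on, $n$ is a positive integer, $\kappa:=\omega_n$, $\lambda:=\omega_{n-1}$, and $S$ is a stationary subset of $E^\kappa_\omega$.
For each $\beta\in E^\kappa_\omega$ we fix a strictly increasing cofinal map $\eta_\beta:\omega\rightarrow\beta$ with $\eta_\beta(0)=0$.

\begin{definition}
A \emph{block} is an interval of ordinals $t=[\alpha,\gamma)$ with $\alpha<\gamma<\kappa$. We write $t^-:=\alpha$ and $t^+:=\gamma$.
The set of all blocks is $\B$, and $\B_\beta:=\{t\in\B\mid t^+\le\beta\}$.

A family $F\s\B$ is \emph{thin} if:
\begin{enumerate}[label=(T\arabic*)]
\item every ordinal belongs to only finitely many members of $F$;
\item for every $\delta\in S$ there is $\epsilon<\delta$ such that only finitely many members of $F$ meet $[\epsilon,\delta)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:thin}
\begin{enumerate}
\item The thin families form an ideal which contains all finite families of blocks.
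\item Suppose that $F$ is thin and that, for each $t\in F$, $G_t$ is a thin family of blocks contained in $t$. Then $\bigcup_{t\in F}G_t$ is thin.
\item Suppose that $\beta\in\kappa\setminus S$, $F\s\B_\beta$, and $\{t\in F\mid t^-\le\alpha\}$ is thin for every $\alpha<\beta$. Then $F$ is thin.
\item Suppose that $F$ is thin and $\delta\in S$. Then there is $\epsilon<\delta$ such that all but finitely many $t\in F$ with $t^-<\delta$ belong to $\B_\epsilon$.
In particular, $\{t^-\mid t\in F\}\cap\delta$ is bounded in $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is immediate from the definition.

(2) An ordinal lies in finitely many $t\in F$, and for each such $t$ it lies in finitely many members of $G_t$. So (T1) holds.
Given $\delta\in S$, pick $\epsilon_0<\delta$ for which the set $F'$ of members of $F$ meeting $[\epsilon_0,\delta)$ is finite.
Any $\epsilon\in[\epsilon_0,\delta)$ that witnesses (T2) at $\delta$ for all $G_t$ with $t\in F'$ witnesses it for the union.

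(3) An ordinal $\alpha<\beta$ can only belong to blocks with $t^-\le\alpha$, and the remaining ordinals belong to no member of $F$. So (T1) holds.
Let $\delta\in S$, so that $\delta\neq\beta$.
If $\delta<\beta$, then (T2) at $\delta$ follows from the thinness of $\{t\in F\mid t^-\le\delta\}$.
If $\delta>\beta$, take $\epsilon:=\beta$.

(4) Take $\epsilon$ as in (T2). A block with $t^-<\delta$ that misses $[\epsilon,\delta)$ has $t^-<\epsilon$ and $\epsilon\notin t$, hence $t^+\le\epsilon$.
\end{proof}

The following sets will be unbounded in all of our directed sets.

\begin{definition}
A set $Z\s S$ is \emph{convergent} if it is countably infinite and, for every $k<\omega$, the map $\delta\mapsto\eta_\delta(k)$ is constant on a cofinite subset of $Z$.
\end{definition}

\begin{lemma}\label{lem:condense}
Suppose that $Y\s S$ is stationary and that $g_\delta\in{}^\omega\omega$ for each $\delta\in Y$.
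Then there is $\delta^*\in Y$ such that, for every $m<\omega$, the following set is stationary:
$$Y_m:=\{\delta\in Y\mid \eta_\delta\restriction m=\eta_{\delta^*}\restriction m\text{ and }g_\delta\restriction m=g_{\delta^*}\restriction m\}.$$
Moreover, if $\delta_0<\delta_1<\cdots$ and $\delta_m\in Y_m$ for all $m$, then every infinite subset of $\{\delta_m\mid m<\omega\}$ is convergent.
\end{lemma}
\begin{proof}
Suppose that there is no such $\delta^*$.
Then there are $m<\omega$ and a stationary $Y'\s Y$ such that the requirement fails at $m$ for every choice of $\delta^*$ in $Y'$.
By finitely many applications of Fodor's lemma, both $\eta_\delta\restriction m$ and $g_\delta\restriction m$ are constant on some stationary $Y''\s Y'$.
But then any $\delta^*\in Y''$ meets the requirement at $m$.

For the last assertion, note that $\eta_{\delta_m}(k)=\eta_{\delta^*}(k)$ whenever $m>k$.
\end{proof}

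We now isolate the combinatorial object on which the paper rests.

\begin{definition}\label{def:catching}
An ideal $\mathcal J$ of subsets of $\B$ is a \emph{catching ideal for $S$} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every member of $\mathcal J$ is countable and thin, and $\mathcal J$ contains all finite subsets of $\B$.
\item $\mathcal J$ has a cofinal subfamily of size at most $\kappa$.
\item\label{catch} Suppose that $Y\s S$ is stationary, $\epsilon<\kappa$, and for each $\delta\in Y$ we are given a block $t_\delta$ with $t_\delta^-=\delta$ and a family $R_\delta\in\mathcal J$ with $R_\delta\s\B_\epsilon$.
Then there is a convergent $Z\s Y$ such that $\bigcup_{\delta\in Z}(R_\delta\cup\{t_\delta\})\in\mathcal J$.
\end{enumerate}
\end{definition}

Finally, we fix some data for use in Sections \ref{sec:small} and \ref{sec:large}.
\begin{itemize}
\item For each $\beta<\kappa$ we have $|\B_\beta|\le\lambda$. By Fact~\ref{fact:cover}, fix a cofinal family $\mathcal P_\beta\s[\B_\beta]^{\le\aleph_0}$ of size at most $\lambda$.
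\item For each countable $p\s\B$, fix a $\s$-increasing sequence $\langle p[m]\mid m<\omega\rangle$ of finite sets whose union is $p$.
\item For $\beta\in E^\kappa_\omega$ and $t\in\B_\beta$, let $j_\beta(t)$ be the unique $j<\omega$ such that $\eta_\beta(j)\le t^-<\eta_\beta(j+1)$.
\end{itemize}

\section{Embedding the power set}\label{sec:embedding}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:main}
Suppose that there is a catching ideal for $S$.
Then there are directed sets $\langle D_A\mid A\s S\rangle$, each of cofinality at most $\kappa$, such that $D_\emptyset$ is a singleton and, for all $A,B\s S$:
\begin{enumerate}
\item if $A\s B$, then $D_A\le_T D_B$;
\item if $A\setminus B$ is stationary, then $D_A\not\le_T C\times D_B\times E$ whenever $C$ is a directed set with $\cf(C)<\kappa$ and $E$ is $\sigma$-directed.
\end{enumerate}
\end{theorem}

Fix a catching ideal $\mathcal J$ for $S$.
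For $\tau\in S$ and $k<\omega$, consider the block
$$I_k(\tau):=[\eta_\tau(k),\tau+1).$$
It contains $\tau$ as its largest element, and it shrinks as $k$ grows.
Call $x\s S$ \emph{$k$-sparse} if $x$ is countable and $\{I_k(\tau)\mid\tau\in x\}$ is thin.
By Lemma~\ref{lem:thin}, subsets of $k$-sparse sets are $k$-sparse, and $k$-sparse sets are $k'$-sparse for all $k'\ge k$.
A convergent set $Z$ is not $k$-sparse for any $k$, because infinitely many of the blocks $I_k(\tau)$ with $\tau\in Z$ have the same least element.

\medskip\noindent\textbf{The construction.}
Since $\mathcal J$ has cofinality at most $\kappa$ and its members are countable, we may fix a sequence $\langle(F_\gamma,k_\gamma)\mid\gamma\in\acc(\kappa)\rangle$ in $\mathcal J\times\omega$ such that:
\begin{itemize}
\item $t^+<\gamma$ for every $t\in F_\gamma$;
\item for every $F\in\mathcal J$ and $k<\omega$, there are cofinally many $\gamma$ with $F\s F_\gamma$ and $k_\gamma=k$.
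\end{itemize}
We define sets $x_\gamma\s S\cap\gamma$ by recursion on $\gamma<\kappa$.
As soon as $x_{t^+}$ is known, the block $t$ receives a \emph{value} at each level $k<\omega$:
$$\val_k(t):=\begin{cases}\{\tau\in x_{t^+}\mid I_k(\tau)\s t\},&\text{if $x_{t^+}$ is $k$-sparse};\\ \emptyset,&\text{otherwise}.\end{cases}$$
Note that $\val_k(t)\s t\cap x_{t^+}$. For $F\s\B$, write $\val_k(F):=\bigcup_{t\in F}\val_k(t)$. The recursion is given by
$$x_0:=\emptyset,\qquad x_{\tau+1}:=\{\tau\}\cap S,\qquad x_\gamma:=\val_{k_\gamma}(F_\gamma)\ \text{ for }\gamma\in\acc(\kappa).$$
Having completed it, we let
$$\mathcal I:=\{x\s S\mid x\s\val_k(F)\text{ for some $F\in\mathcal J$ and $k<\omega$}\}.$$

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\mathcal I$ is an ideal which contains all finite subsets of $S$.
\item Each $x_\gamma$ belongs to $\mathcal I$, and each member of $\mathcal I$ is contained in $x_\gamma$ for cofinally many $\gamma<\kappa$.
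\item Each member of $\mathcal I$ is $k$-sparse for some $k$. In particular, no convergent set belongs to $\mathcal I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\val_k(F)$ grows with $F$ and with $k$, so $\mathcal I$ is an ideal.
For $\tau\in S$, the value of the block $[0,\tau+1)$ at level $0$ is $\{\tau\}$.
This gives (1), and (2) follows from the choice of the pairs $(F_\gamma,k_\gamma)$.

For (3), let $F\in\mathcal J$ and $k<\omega$. The set $\val_k(F)$ is countable.
For each $t\in F$, the family $G_t:=\{I_k(\tau)\mid\tau\in\val_k(t)\}$ is thin and consists of blocks contained in $t$.
By Lemma~\ref{lem:thin}(2), $\val_k(F)$ is $k$-sparse.
\end{proof}

The part of a member of $\mathcal I$ that lies below a point of $S$ can be named by blocks which stay away from that point.

\begin{lemma}\label{lem:root}
For all $\gamma<\kappa$ and $\delta\in S$, there are $\epsilon<\delta$, $k<\omega$ and $R\in\mathcal J$ with $R\s\B_\epsilon$ such that $x_\gamma\cap\delta\s\val_k(R)$.
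\end{lemma}
\begin{proof}
Fix $\delta$ and argue by induction on $\gamma$. There is nothing to prove if $x_\gamma\cap\delta$ is empty, so two cases remain.

$\br$ If $\gamma=\tau+1$ with $\tau\in S\cap\delta$, take $\epsilon:=\tau+1$, $k:=0$ and $R:=\{[0,\tau+1)\}$.

$\br$ If $\gamma\in\acc(\kappa)$, use Lemma~\ref{lem:thin}(4) to find $\epsilon_0<\delta$ and a finite $F'\s F_\gamma$ such that every $t\in F_\gamma\setminus F'$ with $t^-<\delta$ belongs to $\B_{\epsilon_0}$. Then
$$x_\gamma\cap\delta\s\val_{k_\gamma}(F_\gamma\cap\B_{\epsilon_0})\cup\bigcup_{t\in F'}(x_{t^+}\cap\delta).$$
For each $t\in F'$ we have $t^+<\gamma$, so the induction hypothesis provides $\epsilon_t$, $k_t$ and $R_t$.
Take $\epsilon$ to be the largest of $\epsilon_0$ and the $\epsilon_t$, take $k$ to be the largest of $k_\gamma$ and the $k_t$, and let $R:=(F_\gamma\cap\B_{\epsilon_0})\cup\bigcup_{t\in F'}R_t$.
\end{proof}

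\begin{lemma}\label{lem:key}
Suppose that $Y\s S$ is stationary and that $h:Y\rightarrow\mathcal I$ satisfies $\delta\notin h(\delta)$ for all $\delta\in Y$.
Then there is a convergent $Z\s Y$ such that $\bigcup_{\delta\in Z}h(\delta)\in\mathcal I$.
\end{lemma}
\begin{proof}
Let $\delta\in Y$. Pick $\gamma>\delta$ with $h(\delta)\s x_\gamma$, and put $t_\delta:=[\delta,\gamma)$.
Fix $k_0$ such that $x_\gamma$ is $k_0$-sparse.
Only finitely many $\tau\in x_\gamma$ satisfy $\eta_\tau(k_0)<\delta<\tau$, since for these $\tau$ we have $\delta\in I_{k_0}(\tau)$.
Hence, for all sufficiently large $k$, every $\tau\in x_\gamma$ above $\delta$ satisfies $\eta_\tau(k)\ge\delta$, that is, $I_k(\tau)\s t_\delta$.
As $\delta\notin h(\delta)$, this shows that $h(\delta)\setminus\delta\s\val_k(t_\delta)$ for all sufficiently large $k$.

Combining this with Lemma~\ref{lem:root}, we get $\epsilon_\delta<\delta$, $l_\delta<\omega$ and $R_\delta\in\mathcal J$ with $R_\delta\s\B_{\epsilon_\delta}$ such that
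$$h(\delta)\s\val_{l_\delta}(R_\delta\cup\{t_\delta\}).$$
By Fodor's lemma, there is a stationary $Y'\s Y$ on which $(\epsilon_\delta,l_\delta)$ has a constant value $(\epsilon,l)$.
By Definition~\ref{def:catching}\ref{catch}, there is a convergent $Z\s Y'$ such that $F:=\bigcup_{\delta\in Z}(R_\delta\cup\{t_\delta\})$ belongs to $\mathcal J$.
Then $\bigcup_{\delta\in Z}h(\delta)\s\val_l(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A\s S$, let $D_A:=\{x\in\mathcal I\mid x\s A\}$.
This is a directed set in which $\{x_\gamma\cap A\mid\gamma<\kappa\}$ is cofinal.

(1) If a subset of $D_A$ is bounded in $D_B$ by $y$, then it is bounded in $D_A$ by $y\cap A$. So the inclusion map is a Tukey function.

(2) By Fact~\ref{fact:tukey}, we may assume that $|C|<\kappa$.
Let $f:D_A\rightarrow C\times D_B\times E$ be any function.
For $\delta\in A\setminus B$, write $f(\{\delta\})=(c_\delta,h(\delta),e_\delta)$, and note that $\delta\notin h(\delta)$ because $h(\delta)\s B$.
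Fix a stationary $Y\s A\setminus B$ on which $c_\delta$ has a constant value $c$.
By Lemma~\ref{lem:key}, there is a convergent $Z\s Y$ such that $y:=\bigcup_{\delta\in Z}h(\delta)$ belongs to $\mathcal I$, and hence to $D_B$.
Since $Z$ is countable, $\{e_\delta\mid\delta\in Z\}$ has an upper bound $e\in E$.

The set $\{\{\delta\}\mid\delta\in Z\}$ is unbounded in $D_A$ by Lemma~\ref{lem:basic}(3), whereas its image under $f$ is bounded by $(c,y,e)$.
Thus $f$ is not a Tukey function.
\end{proof}

\begin{cor}\label{cor:interval}
Suppose that there is a catching ideal for $S$, that $C$ is a directed set with $\cf(C)<\kappa$, and that $E$ is $\sigma$-directed.
Then there are directed sets $\langle G_a\mid a\s\kappa\rangle$ such that
$$C\times E<_T G_a<_T C\times[\kappa]^{<\omega}\times E$$
for every $a$, and such that $G_a\le_T G_b$ if and only if $a\s b$.
If $\cf(E)\le\kappa$, then also $\cf(G_a)\le\kappa$.
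\end{cor}
\begin{proof}
Partition $S$ into stationary sets $S'$, $S''$ and $\langle S_i\mid i<\kappa\rangle$.
For $a\s\kappa$, let $A(a):=S'\cup\bigcup_{i\in a}S_i$ and $G_a:=C\times D_{A(a)}\times E$.
If $a\s b$, then $G_a\le_T G_b$ by Theorem~\ref{thm:main}(1).
Otherwise $A(a)\setminus A(b)$ is stationary, so $D_{A(a)}\not\le_T G_b$, and therefore $G_a\not\le_T G_b$.

The two displayed reductions hold by Fact~\ref{fact:tukey}.
The first is strict because $A(a)$ is stationary, so that $D_{A(a)}\not\le_T C\times D_\emptyset\times E$.
The second is strict because $D_S\le_T[\kappa]^{<\omega}$, while $S\setminus A(a)$ is stationary and hence $D_S\not\le_T G_a$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We first choose $S$ so that a catching ideal exists.

$\br$ If $\mathfrak b\le\kappa$, let $S\s E^\kappa_\omega$ be such that both $S$ and $E^\kappa_\omega\setminus S$ are stationary, and apply Theorem~\ref{thm:small} below.

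$\br$ If $\mathfrak b>\kappa$, let $S$ witness Hypothesis~(2), and apply Theorem~\ref{thm:large} below.

Now use Corollary~\ref{cor:interval} with $C:=[\lambda]^{<\omega}$ and $E:=[\kappa]^{\le\omega}$.
By Fact~\ref{fact:cover} we have $\cf(E)=\kappa$, so $C\times[\kappa]^{<\omega}\times E\equiv_T[\kappa]^{<\omega}$.
Each $G_a$ has cofinality $\kappa$, and we replace it by a cofinal subset of that size.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The poset $(\mathcal P(\kappa),\s)$ contains an antichain of size $2^\kappa$.
So if $|\mathcal D_\kappa|<2^\kappa$, then both hypotheses of Theorem~B fail, which is the first assertion.
If $\kappa$ is not Mahlo in $L$, then Hypothesis~(2) holds by Fact~\ref{fact:jensen} and the remark after it.
In that case there are $2^\kappa$ pairwise Tukey-incomparable directed sets of cardinality $\kappa$, and $|\mathcal D_\kappa|=2^\kappa$.
\end{proof}

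\section{Small bounding number}\label{sec:small}

In this section no failure of reflection is needed.
The domination argument in Claim~\ref{claim:dominate} is a variant of the one behind Todor\v{c}evi\'{c}'s \cite[Theorem~1.1]{Tod89}.

\begin{theorem}\label{thm:small}
Suppose that $\mathfrak b\le\kappa$ and that $T:=E^\kappa_\omega\setminus S$ is stationary. Then there is a catching ideal for $S$.
\end{theorem}
\begin{proof}
Take a sequence as in Fact~\ref{fact:b}, and let $\mathcal G$ be the set of pointwise maxima of its nonempty finite subsets.
Then $\mathcal G$ is a $\le^*$-unbounded family of at most $\kappa$ increasing functions, it is closed under maxima, and each of its countable subsets has a $\le^*$-upper bound in $\mathcal G$.

For $\beta\in T$, $p\in\mathcal P_\beta$ and $g\in\mathcal G$, let
$$F(\beta,p,g):=\{t\in p\mid t\in p[g(j_\beta(t))]\}.$$
This family grows with $g$.
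For each $\alpha<\beta$, only finitely many of its members satisfy $t^-\le\alpha$, so it is thin by Lemma~\ref{lem:thin}(3).
Let $\mathcal J$ be the ideal generated by these families and by the finite subsets of $\B$.
Clauses (a) and (b) of Definition~\ref{def:catching} are clear.

To verify Clause~\ref{catch}, let $Y$, $\epsilon$ and $\langle(t_\delta,R_\delta)\mid\delta\in Y\rangle$ be as there.
If $\beta>\epsilon$, then $F(\beta,p,g)\cap\B_\epsilon$ is finite.
So for every $\delta\in Y$ there are $g_\delta\in\mathcal G$, a finite $v\s\B_\epsilon$, and a finite set $w$ of pairs $(\beta,p)$ with $\beta\in T\cap(\epsilon+1)$ and $p\in\mathcal P_\beta$, such that $R_\delta\s R(v,w,g_\delta)$, where
$$R(v,w,g):=v\cup\bigcup_{(\beta,p)\in w}F(\beta,p,g).$$
There are at most $\lambda$ possibilities for $(v,w)$. After shrinking $Y$ to a stationary subset, we may assume that the same pair $(v,w)$ serves all $\delta\in Y$.

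Let $\delta^*$ and $\langle Y_m\mid m<\omega\rangle$ be given by Lemma~\ref{lem:condense}.
As $T$ is stationary, there is $\beta\in T$ such that $\sup(Y_m\cap\beta)=\beta$ for every $m$, and $t_\delta\in\B_\beta$ for every $\delta\in Y\cap\beta$.
Choose $\delta_0<\delta_1<\cdots$ with $\delta_m\in Y_m\cap\beta$ and $\delta_m\ge\eta_\beta(m)$.
Then choose $p\in\mathcal P_\beta$ containing all of the blocks $t_{\delta_m}$.

\begin{claim}\label{claim:dominate}
There are $g\in\mathcal G$ and an infinite $W\s\omega$ such that, for every $m\in W$, we have $g_{\delta_m}\le g$ and $t_{\delta_m}\in F(\beta,p,g)$.
\end{claim}
\begin{subproof}
Fix $g'\in\mathcal G$ such that $g_{\delta^*}\le g'$ and $g_{\delta_m}\le^*g'$ for all $m$.
For each $m$, fix $l_m$ such that $g_{\delta_m}(l)\le g'(l)$ for all $l\ge l_m$.
Then fix $u(m)\ge g_{\delta_m}(l_m)$ so large that $t_{\delta_m}\in p[u(m)]$.
Since $\mathcal G$ is unbounded and closed under maxima, there is $g\ge g'$ in $\mathcal G$ for which $W:=\{m<\omega\mid g(m)\ge u(m)\}$ is infinite.

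Let $m\in W$. As $j_\beta(t_{\delta_m})\ge m$ and $g$ is increasing, $t_{\delta_m}\in F(\beta,p,g)$.
To see that $g_{\delta_m}\le g$, let $l<\omega$.

$\br$ If $l<m$, then $g_{\delta_m}(l)=g_{\delta^*}(l)\le g(l)$, because $\delta_m\in Y_m$.

$\br$ If $m\le l<l_m$, then $g_{\delta_m}(l)\le g_{\delta_m}(l_m)\le u(m)\le g(m)\le g(l)$.

$\br$ If $l\ge l_m$, then $g_{\delta_m}(l)\le g'(l)\le g(l)$.
\end{subproof}

The set $Z:=\{\delta_m\mid m\in W\}$ is convergent by Lemma~\ref{lem:condense}, and
$$\bigcup_{\delta\in Z}(R_\delta\cup\{t_\delta\})\s R(v,w,g)\cup F(\beta,p,g)\in\mathcal J.\qedhere$$
\end{proof}

\section{Large bounding number}\label{sec:large}

This section is devoted to the remaining case.

\begin{theorem}\label{thm:large}
Suppose that $n\ge2$, that $\mathfrak b>\kappa$, and that $S$ reflects at no ordinal of cofinality $\omega_1$. Then there is a catching ideal for $S$.
\end{theorem}

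The hypothesis on reflection is used in Subsection~\ref{sub:hit}, and the hypothesis on $\mathfrak b$ in Subsection~\ref{sub:cover}.
We say that $F\s\B$ \emph{accumulates} at $\beta\in\acc(\kappa)$ if, for every $\alpha<\beta$, some member of $F$ is contained in $[\alpha,\beta)$.
By Lemma~\ref{lem:thin}(4), a thin family accumulates at no point of $S$.

\subsection{Thin families which meet every large set of blocks}\label{sub:hit}
Throughout this subsection, $n\ge2$ and $S$ reflects at no ordinal of cofinality $\omega_1$.
The first lemma is proved by the induction familiar from the Milner--Rado decomposition \cite{MR65} and from Todor\v{c}evi\'{c}'s walks along clubs which avoid $S$ \cite{Tod87}.

\begin{lemma}\label{lem:decompose}
For every $M\s S$ of size at most $\aleph_1$, there are a regressive function $\ell:M\rightarrow\kappa$ and a function $c:M\rightarrow\omega$ such that, for every $i<\omega$, the family
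$\{[\ell(\delta),\delta)\mid\delta\in M,\ c(\delta)=i\}$ is thin.
\end{lemma}
\begin{proof}
Call $M$ \emph{good} if it admits such functions.
Singletons and the empty set are good, and so is a union of countably many pairwise disjoint good sets.
We argue by induction on $\beta:=\sup\{\delta+1\mid\delta\in M\}$, and we may assume that $\beta>0$.

$\br$ If $\beta=\delta+1$, then $M$ is the union of the good sets $M\cap\delta$ and $\{\delta\}$.

$\br$ If $\cf(\beta)=\omega$, then $M$ is the union of the good sets $M\cap[\eta_\beta(j),\eta_\beta(j+1))$ for $j<\omega$.

$\br$ Otherwise $\cf(\beta)=\omega_1$, since $|M|\le\aleph_1$.
Fix a club $C$ in $\beta$ with $0\in C$ and $C\cap S=\emptyset$. For $\gamma\in C$, let $\gamma'$ be the next element of $C$.
The blocks $[\gamma,\gamma')$ partition $\beta$.
They form a thin family, because every $\delta\in S\cap\beta$ satisfies $\gamma<\delta<\gamma'$ for some $\gamma\in C$, and $\beta\notin S$.

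By the induction hypothesis, each $M\cap[\gamma,\gamma')$ is good, as witnessed by some $\ell_\gamma$ and $c_\gamma$.
For $\delta\in M\cap[\gamma,\gamma')$, put $\ell(\delta):=\max\{\gamma,\ell_\gamma(\delta)\}$ and $c(\delta):=c_\gamma(\delta)$.
Then $\ell(\delta)<\delta$, and $[\ell(\delta),\delta)$ is contained in both $[\ell_\gamma(\delta),\delta)$ and $[\gamma,\gamma')$.
Two applications of Lemma~\ref{lem:thin}(2) show that $\ell$ and $c$ are as required.
\end{proof}

In the next proof we start with $\lambda$ many guesses at each point of $S$, as in the weak club principle of D\v{z}amonja and Shelah \cite{DS96}.
Lemma~\ref{lem:decompose} lets us keep finitely many blocks from each guess and assemble them into a single thin family.

\begin{lemma}\label{lem:hit}
There is a collection $\mathcal K$ of at most $\kappa$ thin families with the following property.
Suppose that, for each $m<\omega$, $X_m\s\B$ and $\{t^-\mid t\in X_m\}$ is unbounded in $\kappa$.
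Then there are $\beta\in E^\kappa_\omega$ and $\langle K_m\mid m<\omega\rangle$ in $\mathcal K$ such that $K_m\cap X_m$ accumulates at $\beta$ for every $m<\omega$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:cover}, fix a cofinal $\mathcal M\s[S]^{\le\aleph_1}$ of size at most $\kappa$.
For each $M\in\mathcal M$, let $\ell_M$ and $c_M$ be as in Lemma~\ref{lem:decompose}.
For each $\delta\in S$, list $\mathcal P_\delta$ as $\{p_{\delta,\xi}\mid\xi<\lambda\}$, with repetitions allowed.
For $M\in\mathcal M$, $\xi<\lambda$ and $i<\omega$, define
$$K(M,\xi,i):=\bigcup_{\substack{\delta\in M\\ c_M(\delta)\le i}}\{t\in p_{\delta,\xi}[i]\mid t\s[\ell_M(\delta),\delta)\}.$$
This family arises from the thin family $\{[\ell_M(\delta),\delta)\mid\delta\in M,\ c_M(\delta)\le i\}$ by replacing each block with finitely many of its sub-blocks.
So it is thin, by Lemma~\ref{lem:thin}(2).
Let $\mathcal K$ consist of all the families $K(M,\xi,i)$.

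Let $\langle X_m\mid m<\omega\rangle$ be given.
Each $X_m$ accumulates at club many points.
If $\delta\in S$ is such a point, then a countable subset of $X_m\cap\B_\delta$ already accumulates at $\delta$, and this subset is covered by a member of $\mathcal P_\delta$.
As $\lambda<\kappa$, there are therefore $\xi_m<\lambda$ and an unbounded $S_m\s S$ such that
$$X_m\cap p_{\delta,\xi_m}\text{ accumulates at $\delta$, for every $\delta\in S_m$}.$$
Since $n\ge2$, we can pick $\beta^*\in E^\kappa_{\omega_1}$ with $\sup(S_m\cap\beta^*)=\beta^*$ for all $m$.
Then pick $M\in\mathcal M$ such that $M\cap S_m\cap\beta^*$ is cofinal in $\beta^*$ for all $m$.

\begin{claim}
For every $m<\omega$ there is $K_m\in\mathcal K$ such that, for every $\alpha<\beta^*$, some $t\in K_m\cap X_m$ satisfies $\alpha<t^-<t^+<\beta^*$.
\end{claim}
\begin{subproof}
For each $\delta\in M\cap S_m\cap\beta^*$, choose a block $s_\delta\in X_m\cap p_{\delta,\xi_m}$ which is contained in $[\ell_M(\delta),\delta)$.
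As $\beta^*$ has uncountable cofinality, there are $i<\omega$ and a set $W\s M\cap S_m\cap\beta^*$, cofinal in $\beta^*$, such that $c_M(\delta)\le i$ and $s_\delta\in p_{\delta,\xi_m}[i]$ for all $\delta\in W$.
Put $K_m:=K(M,\xi_m,i)$, so that $s_\delta\in K_m\cap X_m$ for all $\delta\in W$.

Let $\alpha<\beta^*$. By (T1), only finitely many $\delta\in W$ satisfy $\alpha\in[\ell_M(\delta),\delta)$.
For any other $\delta\in W$ above $\alpha$ we have $\alpha<\ell_M(\delta)\le s_\delta^-<s_\delta^+\le\delta<\beta^*$.
\end{subproof}

Using the claim and the fact that $\cf(\beta^*)=\omega_1$, build an increasing sequence $\langle\alpha_j\mid j<\omega\rangle$ below $\beta^*$ such that, for all $j,m<\omega$, some member of $K_m\cap X_m$ is contained in $[\alpha_j,\alpha_{j+1})$.
Then $\beta:=\sup_{j<\omega}\alpha_j$ is as required.
\end{proof}

\subsection{Covering with few initial segments}\label{sub:cover}
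Two difficulties remain.
The members of $\mathcal K$ may have $\kappa$ many different traces on a single $\B_\epsilon$, which would leave us with no control over the families $R_\delta$ of Definition~\ref{def:catching}.
Also, Lemma~\ref{lem:hit} provides a separate $K_m$ for each $m$, whereas we need one thin family.
Clauses (3) and (4) of the next lemma deal with these two points.

\begin{lemma}\label{lem:cover}
Suppose that $\mathfrak b>\kappa$ and that $\mathcal K$ is a collection of at most $\kappa$ thin families.
Then there are families $F(\beta,p,m)$, for $\beta<\kappa$, $p\in\mathcal P_\beta$ and $m<\omega$, with the properties below.
Here $\mathcal J_\epsilon$ denotes the ideal generated by the finite subsets of $\B_\epsilon$ and by the families $F(\beta',p',m')$ with $\beta'\le\epsilon$.
\begin{enumerate}
\item $\langle F(\beta,p,m)\mid m<\omega\rangle$ is a $\s$-increasing sequence of thin subsets of $p$.
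\item For every $K\in\mathcal K$ there is $m<\omega$ such that $K\cap p\s F(\beta,p,m)$.
\item $F(\beta,p,m)\cap\B_\epsilon\in\mathcal J_\epsilon$ for every $\epsilon<\beta$.
\item If $\beta\in E^\kappa_\omega\setminus S$, then for every $K\in\mathcal K$ there is $\alpha<\beta$ such that $\{t\in K\cap p\mid t^-\ge\alpha\}\s F(\beta,p,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use recursion on $\beta$. For $\beta=0$ all the families are empty.
Let $\beta>0$ and $p\in\mathcal P_\beta$.
For each $\gamma<\beta$, choose $q_\gamma\in\mathcal P_\gamma$ with $p\cap\B_\gamma\s q_\gamma$, and put
$$H(\gamma,m):=p[m]\cup\big(p\cap F(\gamma,q_\gamma,m)\big).$$
These are thin subsets of $p$ which grow with $m$. They have two further properties.
\begin{enumerate}[label=(\roman*)]
\item\label{Hone} $H(\gamma,m)\cap\B_\epsilon\in\mathcal J_\epsilon$ for every $\epsilon<\beta$.
\item\label{Htwo} For every $K\in\mathcal K$ there is $m$ such that $\{t\in K\cap p\mid t^-\le\gamma\}\s H(\gamma,m)$.
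\end{enumerate}
Property~\ref{Hone} holds by the definition of $\mathcal J_\epsilon$ if $\gamma\le\epsilon$, and by Clause~(3) at $\gamma$ if $\epsilon<\gamma$.
For Property~\ref{Htwo}, note that a block $t\in K\cap p$ with $t^-\le\gamma$ either belongs to $K\cap q_\gamma$ or contains $\gamma$.
The blocks of the first kind are covered by Clause~(2) at $\gamma$, and by (T1) there are only finitely many of the second kind.

The definition of $F(\beta,p,m)$ depends on the nature of $\beta$.

$\br$ Suppose that $\beta$ is a successor ordinal or has uncountable cofinality.
Since $p$ is countable, there is $\gamma<\beta$ such that $t^-\le\gamma$ for all $t\in p$.
Let $F(\beta,p,m):=H(\gamma,m)$. Clauses (1)--(3) follow at once.

$\br$ Suppose that $\beta\in S$. Let $F(\beta,p,m):=\bigcup_{j\le m}H(\eta_\beta(j),m)$.
Clause~(1) is clear, and Clause~(3) follows from \ref{Hone}.
Given $K\in\mathcal K$, Lemma~\ref{lem:thin}(4) provides $j$ such that $t^-\le\eta_\beta(j)$ for all $t\in K\cap p$. So Clause~(2) follows from \ref{Htwo}.

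$\br$ Suppose that $\beta\in E^\kappa_\omega\setminus S$. Let $p_j:=\{t\in p\mid j_\beta(t)=j\}$.
By \ref{Htwo}, for each $K\in\mathcal K$ there is a function $f_K\in{}^\omega\omega$ such that
$$K\cap p_j\s H(\eta_\beta(j+1),f_K(j))\quad\text{for all }j<\omega.$$
As $|\mathcal K|<\mathfrak b$, there is $g\in{}^\omega\omega$ with $f_K\le^*g$ for all $K\in\mathcal K$. Let
$$F(\beta,p,m):=\bigcup_{j<\omega}\Big(p_j\cap H\big(\eta_\beta(j+1),\max\{m,g(j)\}\big)\Big).$$
For every $\alpha<\beta$, the family $\{t\in F(\beta,p,m)\mid t^-\le\alpha\}$ meets only finitely many of the $p_j$, so it is covered by finitely many of the families $H(\gamma,m')$.
Together with Lemma~\ref{lem:thin}(3) this gives Clause~(1), and together with \ref{Hone} it gives Clause~(3).

Finally, let $K\in\mathcal K$, and fix $j_0$ such that $f_K(j)\le g(j)$ for all $j\ge j_0$.
Then $\alpha:=\eta_\beta(j_0)$ witnesses Clause~(4), and any $m$ which bounds $\{f_K(j)\mid j<j_0\}$ witnesses Clause~(2).
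\end{proof}

\subsection{The catching ideal}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Apply Lemma~\ref{lem:cover} to the collection $\mathcal K$ of Lemma~\ref{lem:hit}, and let $\mathcal J:=\bigcup_{\epsilon<\kappa}\mathcal J_\epsilon$.
This is the ideal generated by the finite subsets of $\B$ and by all the families $F(\beta,p,m)$, so Clauses (a) and (b) of Definition~\ref{def:catching} hold.

To verify Clause~\ref{catch}, let $Y$, $\epsilon$ and $\langle(t_\delta,R_\delta)\mid\delta\in Y\rangle$ be as there.
By Lemma~\ref{lem:cover}(3), every $R_\delta$ belongs to $\mathcal J_\epsilon$, and this ideal has a cofinal subfamily of size at most $\lambda$.
After shrinking $Y$ to a stationary subset, we may assume that a single $R\in\mathcal J$ contains $R_\delta$ for all $\delta\in Y$.

Let $\langle Y_m\mid m<\omega\rangle$ be given by Lemma~\ref{lem:condense}, with every $g_\delta$ identically zero, and put $X_m:=\{t_\delta\mid\delta\in Y_m\}$.
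By Lemma~\ref{lem:hit}, there are $\beta\in E^\kappa_\omega$ and $K_m\in\mathcal K$ such that every $K_m\cap X_m$ accumulates at $\beta$.
Since the thin family $K_0$ accumulates at $\beta$, we have $\beta\notin S$.

As $\cf(\beta)=\omega$, there is $p\in\mathcal P_\beta$ such that $p\cap K_m\cap X_m$ accumulates at $\beta$ for every $m$.
By Lemma~\ref{lem:cover}(4), $F(\beta,p,0)\cap X_m$ then accumulates at $\beta$ for every $m$.
Recalling that $t_\delta^-=\delta$, we can thus choose $\delta_0<\delta_1<\cdots$ below $\beta$ with $\delta_m\in Y_m$ and $t_{\delta_m}\in F(\beta,p,0)$.
The set $Z:=\{\delta_m\mid m<\omega\}$ is convergent by Lemma~\ref{lem:condense}, and
$$\bigcup_{\delta\in Z}(R_\delta\cup\{t_\delta\})\s R\cup F(\beta,p,0)\in\mathcal J.\qedhere$$
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have used little about the cardinal $\kappa$.
Sections \ref{sec:thin}--\ref{sec:small} require only that $\kappa=\lambda^+$ and $\cf([\lambda]^{\le\aleph_0})\le\lambda$.
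Section~\ref{sec:large} requires in addition that $\lambda\ge\aleph_1$ and $\cf([\kappa]^{\le\aleph_1})\le\kappa$.
So Theorem~B holds, with the same proof, for all successor cardinals with these covering properties.

Theorem~A stops short of proving $|\mathcal D_{\aleph_2}|=2^{\aleph_2}$ in ZFC.
Our constructions give nothing when $\mathfrak b>\aleph_2$ and every stationary subset of $E^{\omega_2}_\omega$ reflects.
By a theorem of Harrington and Shelah \cite{HS85}, this reflection property is equiconsistent with a Mahlo cardinal, so it cannot by itself yield a better lower bound.

\begin{question}
Is it consistent, relative to large cardinals, that $|\mathcal D_{\aleph_2}|<2^{\aleph_2}$? Can $\mathcal D_{\aleph_2}$ be finite?
\end{question}

Corollary~\ref{cor:interval} applies to the intervals of Shalev's lattice in which a factor $[\omega_k]^{\le\omega}$ is replaced by $[\omega_k]^{<\omega}$.
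For the other intervals one would like to replace $\omega$ by an uncountable regular cardinal $\theta$.
The immediate obstacle is Lemma~\ref{lem:condense}, where we used that a function on $\omega$ has finite initial segments.

\begin{question}
Suppose that $0<m$, that $m+2\le n<\omega$, and that $E^{\omega_n}_{\omega_m}$ has a non-reflecting stationary subset.
Are there $2^{\aleph_n}$ cofinal types between $[\omega_{n-1}]^{<\omega_m}\times[\omega_n]^{\le\omega_m}$ and $[\omega_n]^{<\omega_m}$?
\end{question}

\end{document}
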